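\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Rem}{Remark}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\f}{\mathbb{F}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\begin{document}
\title[Wheel Graphs and Cyclotomic Kernels]{Wheel Graphs and Cyclotomic Kernels: \\
A Short Proof of a Theorem of Musiker}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical groups of the $(q,t)$-wheel graphs have a direct limit, on which the shift map $\rho$ plays the part of the Frobenius map of an elliptic curve. A theorem of Musiker says that the $d$th cyclotomic polynomial in $\rho$ has a kernel of order $WCyc_d(q,t)$, the wheel graph counterpart of the $d$th elliptic cyclotomic polynomial. We prove this for all $q\geq 0$, $t\geq 1$ and $d\geq 1$ by counting a cokernel in place of the kernel, which takes one $2$-by-$2$ determinant. The proof is self-contained. It needs no enumeration of spanning trees and no product rule for orders of kernels.
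\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The points of an elliptic curve $E/\f_q$ with coordinates in $\f_{q^k}$ form the kernel of $1-\pi^k$, where $\pi$ is the Frobenius map. In \cite{Mus1}, Musiker wrote their number $N_k$ as a product of polynomials $ECyc_d(q,N_1)$ over the divisors $d$ of $k$. He showed that the $d$th factor counts the kernel of $Cyc_d(\pi)$, where $Cyc_d$ is the $d$th cyclotomic polynomial.

His sequel \cite{Mus2} carries this picture over to chip-firing. (See also the journal article \cite{Mus3}; our numbering and comparisons refer to \cite{Mus2}.) The group $E(\overline{\f_q})$ is replaced by a direct limit $K(\overline{W}(q,t))$ of critical groups of wheel graphs, the map $\pi$ by a shift $\rho$, and the parameter $N_1$ by $-t$. The main result, Theorem $8$ of \cite{Mus2}, is that
$$WCyc_d(q,t)=\big|\Ker Cyc_d(\rho)\big|$$
on this limit.

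The argument in \cite{Mus2}, which is the only one we know of, imitates the elliptic case and rests on three facts:
\begin{enumerate}
\item[(a)] the kernel of $1-\rho^k$ is the $k$th critical group;
\item[(b)] this group has order $-N_k(q,-t)$, by the Matrix-Tree Theorem and the enumeration of spanning trees in \cite{Mus1};
\item[(c)] orders of kernels multiply when the maps $Cyc_d(\rho)$ are composed.
\end{enumerate}
Fact (c) depends on a surjectivity property which is not verified there; see Remark \ref{product}.

We use none of the three. An endomorphism of a finite abelian group has a kernel and a cokernel of the same order, and here the cokernel can be read off. The $k$th critical group is $\z[x]/(f,\,x^k-1)$ for a fixed quadratic $f$. When $d\mid k$, dividing by $Cyc_d$ makes the relation $x^k-1$ redundant and leaves $\z[x]/(f,\,Cyc_d)$. This group does not depend on $k$, and its order is $WCyc_d(q,t)$.

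The presentation itself should not be regarded as new. The relation $f(\rho)=0$ is Theorem $9$ of \cite{Mus2}, and the elliptic version of the quotient ring occurs in the proof of Theorem $12$ there, by way of Lenstra \cite{Len}. Grunwald and Mednykh \cite[Proposition 1]{GM} describe cokernels of circulant matrices through companion matrices, which covers the case $q=1$. Akyar et al.\ \cite{ADLSS} present the sandpile group of a rectangle as a quotient of $\z[x]$ by two polynomials and obtain its order as a resultant. Pengo and Valli\`eres \cite{PV} give related counts for cyclic covers of graphs, and compare them with Fox's formula for knots. Our contribution is the observation that passing to cokernels at a finite level turns such a presentation into a direct proof of Musiker's theorem.

Section $2$ sets up the critical groups and their limit. This material is standard, but we prove it so that nothing has to be quoted. Section $3$ recalls the polynomials $WCyc_d$. Section $4$ contains the proof of the theorem, and then recovers (a), (b) and (c) as consequences.

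\section{Chip-Firing on the $(q,t)$-Wheel Graphs}

Let $q\geq 0$ and $t\geq 1$ be integers. For $k\geq 1$, the directed graph $W_k(q,t)$ has a hub and rim vertices $v_1,\dots,v_k$, with indices read modulo $k$. From $v_i$ there are $q$ edges to $v_{i+1}$, one edge to $v_{i-1}$, and $t$ edges to the hub. From the hub there are $t$ edges to each $v_i$. When $k=1$ the rim edges are loops, so that $v_i$ always has out-degree $1+q+t$.

A \emph{configuration} is a vector $C=[c_1,\dots,c_k]$ of nonnegative integers, recording the chips on the rim. If $c_i\geq 1+q+t$, then $v_i$ may \emph{fire}, sending one chip along each outgoing edge. If no rim vertex may fire, then $C$ is \emph{stable}. In that case, and only then, the hub may fire, which adds $t$ to every entry. A stable configuration is \emph{critical} if some nonempty sequence of firings returns it to itself. These are the rules of the dollar game of Biggs \cite{Biggs}.

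Let $e_1,\dots,e_k$ be the standard basis of $\z^k$, and define operators on $\z^k$ by
$$\rho[c_1,c_2,\dots,c_k]=[c_2,\dots,c_k,c_1], \qquad L=(1+q+t)-\rho-q\rho^{-1}.$$
Firing $v_i$ subtracts $Le_i$, and firing the hub adds $L[1,\dots,1]=[t,\dots,t]$. Hence firing preserves classes modulo $L\z^k$. The next statement is a special case of the basic theorem of the subject \cite{Dhar,Gab,Biggs}; see \cite[Section 2]{HLMPPW} for general directed graphs. Our proof is the familiar argument by last firings.

\begin{Prop} \label{reps}
Every class in $\z^k/L\z^k$ contains exactly one critical configuration, which can be reached by firing from any configuration in the class.
\end{Prop}

\begin{proof}
Every class contains a configuration, since we may add multiples of $[t,\dots,t]$. Start from one and keep firing. Each rim firing removes $t$ chips from the rim, so stable configurations occur infinitely often. There are finitely many of them, so one repeats and is critical.

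Now suppose that $C$ and $C'=C+Lu$ are both critical, with $u\neq 0$. After exchanging them if necessary, the largest entry of $u$ is positive. Let $S$ be the set of indices where it occurs, and write $\chi(\cdot)$ for the truth value, $0$ or $1$, of a statement. A firing sequence from $C$ back to $C$ begins with the hub, so every rim vertex gains chips and must fire. Choose the $i\in S$ for which the last firing of $v_i$ comes earliest. Every $v_j$ with $j\in S$ fires at that moment or later, and $v_i$ keeps the chips it receives from these firings. Thus
$$c_i\geq \chi(i+1\in S)+q\,\chi(i-1\in S).$$
On the other hand,
$$(Lu)_i=tu_i+(u_i-u_{i+1})+q(u_i-u_{i-1})\geq t+\chi(i+1\notin S)+q\,\chi(i-1\notin S).$$
Adding gives $c_i'\geq 1+q+t$, although $C'$ is stable.
\end{proof}

The \emph{critical group} $K_k=K(W_k(q,t))$ is the finite set of critical configurations, where the sum of $C$ and $C'$ is the critical configuration reached from $C+C'$. By Proposition \ref{reps}, taking classes identifies $K_k$ with $\z^k/L\z^k$. Rotation is a symmetry of the game, so $\rho$ acts on $K_k$, compatibly with this identification. Put
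$$f(x)=x^2-(1+q+t)x+q.$$

\begin{Lem} \label{ring}
We have $K_k\cong \z[x]/(f,\,x^k-1)$, with $\rho$ acting as multiplication by $x$.
\end{Lem}

\begin{proof}
The map $p\mapsto p(\rho)e_1$ identifies $\z[x]/(x^k-1)$ with $\z^k$. Since $f(\rho)=-L\rho$ and $\rho$ is bijective, $L\z^k=f(\rho)\z^k$.
\end{proof}

To form the limit we need the following lemma. It is Proposition $6$ of \cite{Mus2}, and the idea of lifting firings is taken from there.

\begin{Lem} \label{repeat}
If $k\mid m$, then repeating a word $m/k$ times defines an injective homomorphism $K_k\to K_m$ which commutes with $\rho$.
\end{Lem}

\begin{proof}
Repetition $\z^k\to\z^m$ is additive and injective, and it commutes with $\rho$ and hence with $L$. So it is enough to see that it preserves critical configurations. It preserves stability and hub firings. A firing of $v_i$ lifts to the firing of $v_i,v_{i+k},\dots,v_{i+m-k}$ in turn. This is legal, since each of these vertices starts with enough chips and loses none before its turn. Hence a sequence returning $C$ to itself lifts to one which does the same for the repeated word.
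\end{proof}

Identifying each word with its bi-infinite periodic extension, we have $K_k\subseteq K_m$ whenever $k\mid m$. The direct limit is the union
$$K(\overline{W}(q,t))=\bigcup_{k\geq 1}K_k,$$
and $\rho$ acts on it as the shift.

\section{Elliptic and Wheel Cyclotomic Polynomials}

For the moment regard $q$ and $N_1$ as indeterminates, and let $\alpha_1,\alpha_2$ be the roots of $x^2-(1+q-N_1)x+q$. The polynomial which gives the number of points of an elliptic curve over $\f_{q^k}$ is
$$N_k(q,N_1)=1+q^k-\alpha_1^k-\alpha_2^k=(\alpha_1^k-1)(\alpha_2^k-1).$$
The elliptic cyclotomic polynomials are determined recursively by the equations $N_k=\prod_{d\mid k}ECyc_d$. Since $x^k-1=\prod_{d\mid k}Cyc_d(x)$, they are
$$ECyc_d(q,N_1)=Cyc_d(\alpha_1)\,Cyc_d(\alpha_2).$$
Following \cite{Mus2}, set $WCyc_1(q,t)=t$ and $WCyc_d(q,t)=ECyc_d(q,-t)$ for $d\geq 2$.

Return now to integers $q\geq 0$ and $t\geq 1$. The substitution $N_1=-t$ turns the quadratic above into $f$. As $f(0)=q\geq 0$ and $f(1)=-t<0$, the roots $\alpha,\beta$ of $f$ are real, with $0\leq\beta<1<\alpha$. It follows that
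\begin{equation} \label{wcyc}
WCyc_d(q,t)=\big|Cyc_d(\alpha)\,Cyc_d(\beta)\big| \qquad \text{for all } d\geq 1.
\end{equation}
Indeed, for $d=1$ the right side is $|f(1)|=t$. For $d\geq 2$, the monic polynomial $Cyc_d$ has no root in $[0,\infty)$ and so is positive there.

\section{Kernels of Polynomials in the Shift Map}

We can now prove Musiker's theorem. The proof treats all divisors of $x^n-1$ at once.

\begin{Thm} \label{main}
Let $q\geq 0$, $t\geq 1$ and $n\geq 1$ be integers, and let $g$ divide $x^n-1$ in $\z[x]$. Then the kernel of $g(\rho)$ on $K(\overline{W}(q,t))$ lies in $K_n$ and has order $|g(\alpha)g(\beta)|$. In particular, for all $d\geq 1$,
$$WCyc_d(q,t)=\Big|\Ker\Big(Cyc_d(\rho):K(\overline{W}(q,t))\to K(\overline{W}(q,t))\Big)\Big|.$$
\end{Thm}

\begin{proof}
Let $k$ be any multiple of $n$. Then
$$\big|\Ker\big(g(\rho):K_k\to K_k\big)\big|=\big|K_k/g(\rho)K_k\big|=\big|\z[x]/(f,g)\big|.$$
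The first equality holds because $K_k$ is finite. The second follows from Lemma \ref{ring}, because $g$ divides $x^k-1$.

The group $\z[x]/(f)$ is free with basis $1,x$, and multiplication by $x$ has the matrix
$$A=\left[\begin{matrix} 0 & -q \\ 1 & 1+q+t\end{matrix}\right],$$
with eigenvalues $\alpha$ and $\beta$. So the finite group $\z[x]/(f,g)\cong\z^2/g(A)\z^2$ has order $|\det g(A)|=|g(\alpha)g(\beta)|$.

This number does not depend on $k$. The kernel on $K_k$ contains the kernel on $K_n$, and therefore equals it. Every element of $K(\overline{W}(q,t))$ lies in some $K_k$ with $n\mid k$, so this is also the kernel on the limit. For the last assertion, take $g=Cyc_d$ and $n=d$, and use (\ref{wcyc}).
\end{proof}

As an example, let $q=3$, $t=2$ and $d=2$. Then $f=x^2-6x+3$ and $\z[x]/(f,\,x+1)\cong\z/10\z$, in agreement with $WCyc_2=t+2(1+q)=10$. To see the kernel directly, note that $K_2$ is $\z^2$ modulo $[6,-4]$ and $[-4,6]$. This group has order $20$, and $[1,1]$ has order $2$ in it. Since $(1+\rho)[a,b]=(a+b)[1,1]$, the kernel consists of the ten classes with $a+b$ even.

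\subsection{Comparison with the Original Argument}

The three facts listed in the introduction all follow from Theorem \ref{main}.

\begin{Cor} \label{abc}
On $K(\overline{W}(q,t))$ the following hold.
\begin{enumerate}
\item[(a)] $\Ker(1-\rho^k)=K_k$.
\item[(b)] $|K_k|=-N_k(q,-t)=\prod_{d\mid k}WCyc_d(q,t)$.
\item[(c)] For distinct $d_1,\dots,d_r$, we have $\big|\Ker\prod_j Cyc_{d_j}(\rho)\big|=\prod_j\big|\Ker Cyc_{d_j}(\rho)\big|$.
\end{enumerate}
\end{Cor}

\begin{proof}
Take $g=x^k-1$ and $n=k$. Since $\rho^k$ fixes $K_k$ pointwise, we get (a), and also $|K_k|=(\alpha^k-1)(1-\beta^k)$. Together with (\ref{wcyc}) this gives (b). For (c), note that $\prod_j Cyc_{d_j}$ divides $x^{d_1\cdots d_r}-1$, and that $|g(\alpha)g(\beta)|$ is multiplicative in $g$.
\end{proof}

\begin{Rem}
By the Matrix-Tree Theorem, $|K_k|$ is the number $\mathcal{W}_k(q,t)$ of directed spanning trees of $W_k(q,t)$ rooted at the hub. So by (b), defining the $WCyc_d$ through $\mathcal{W}_k=\prod_{d\mid k}WCyc_d$ gives the same numbers, and Theorem \ref{main} holds with either definition.
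\end{Rem}

\begin{Rem} \label{product}
The reason given for (c) in \cite{Mus2} is that the maps are homomorphisms. For endomorphisms $\varphi,\psi$ with finite kernels, this yields only
$$|\Ker\varphi\psi|=|\Ker\psi|\cdot|\Ker\varphi\cap\Img\psi|.$$
For instance, when $t=2$ the maps $\rho-1$ and $\rho+1$ both vanish on $K_1\cong\z/2\z$, and the product rule fails on that group. For elliptic curves, the required inclusion $\Ker\varphi\subseteq\Img\psi$ comes from the surjectivity of nonzero isogenies. To complete the original argument one would have to prove a counterpart of this for $K(\overline{W}(q,t))$. The proof of Theorem \ref{main} needs no such statement, because it counts each kernel separately.
\end{Rem}

\end{document}
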